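\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator*{\Res}{Res}

\title[Smooth and Sharp Second Moments]{Smooth and Sharp Second Moments of Sums of Coefficients of Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $S_f(n)$ for the $n$th partial sum of the Fourier coefficients of a holomorphic cusp form $f$ of weight $k$. Hulse, Kuan, Lowry-Duda and Walker evaluated the smoothed moment $\sum S_f(n)\overline{S_g(n)}n^{1-k}e^{-n/X}$ for integral weight and square-free level.

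We extend their theorem to every level and nebentypus and to half-integral weight, and we find all terms of size at least $X^{1/2}$. For integral weight we then remove the smoothing. We evaluate $\sum_{n\le X}S_f(n)\overline{S_g(n)}$ with error $O(X^k(\log X)^{0.4652})$, where the classical bound for $f=g$ is $O(X^k\log^2X)$. We also show that this error is not $O(X^k)$ in general.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let
\[
f(z)=\sum_{n\ge1}a(n)e(nz),\qquad g(z)=\sum_{n\ge1}b(n)e(nz),\qquad e(z)=e^{2\pi iz},
\]
be holomorphic cusp forms on $\Gamma_1(Q)$ of weight $k\ge1$. We allow half-integral $k$, in which case $4\mid Q$ and we use the theta multiplier. Our subject is the second moment of
\[
S_f(x):=\sum_{n\le x}a(n).
\]
Define $\lambda_f$, and likewise $\lambda_g$, by the expansion at the cusp $0$,
\[
(-i\sqrt Qz)^{-k}f\Big(\frac{-1}{Qz}\Big)=\sum_{n\ge1}\lambda_f(n)n^{\frac{k-1}2}e(nz),
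\]
and put
\[
R(s):=\sum_{n\ge1}\frac{\lambda_f(n)\overline{\lambda_g(n)}}{n^s},\qquad C:=\frac{\sqrt Q}{4\pi^2}R(\tfrac32).
\]
In level one, $R(s)=\sum a(n)\overline{b(n)}n^{1-k-s}$. The error term $B_{f,g}$ of the sharp moment is defined by
\begin{equation}\label{eq:B}
\sum_{n\le X}S_f(n)\overline{S_g(n)}=\frac{C}{k+\frac12}X^{k+\frac12}+B_{f,g}(X).
\end{equation}

The bound $B_{f,f}(X)\ll X^k\log^2X$ goes back to Walfisz~\cite{Walfisz} and to Chandrasekharan and Narasimhan~\cite{CN}. In the circle and divisor problems, Preissmann~\cite{Preissmann} saved one logarithm by using Hilbert's inequality, and Nowak~\cite{Nowak} and Lau and Tsang~\cite{LT} made further savings. For cusp forms, Preissmann's argument gives $X^k\log X$, and we know of no better bound in the literature. The $\Omega$-results recorded in~\cite{HKLW} have size $X^{k-\frac14+o(1)}$.

Hulse, Kuan, Lowry-Duda and Walker~\cite{HKLW} studied two forms at once with a smooth cutoff. For integral weight forms on $\Gamma_0(Q)$ with $Q$ square-free, their main theorem is
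\begin{equation}\label{eq:HKLW}
\frac1X\sum_{n\ge1}\frac{S_f(n)\overline{S_g(n)}}{n^{k-1}}e^{-n/X}=\Gamma(\tfrac32)CX^{\frac12}+O(X^{-\frac12+\theta+\epsilon}),
\end{equation}
where $\theta$ measures the failure of Selberg's eigenvalue conjecture. They expected \eqref{eq:HKLW} for all levels and for half-integral weight, and they expected $B_{f,g}(X)\ll X^k\log^2X$ for $f\ne g$. They also remarked that a sharp cutoff version of \eqref{eq:HKLW} would give the Classical Conjecture $S_f(X)\ll X^{\frac{k-1}2+\frac14+\epsilon}$. Our three theorems address these three points.

Take $\Gamma=\Gamma_0(Q)$ if $f$ and $g$ have a common nebentypus, and $\Gamma=\Gamma_1(Q)$ otherwise. Let $\frac14+t_j^2$ be the cuspidal eigenvalues of $\Gamma$. For the finitely many that are less than $\frac14$, write $t_j=i\theta_j$ with $0<\theta_j<\frac12$.

\begin{theorem}\label{thm:smooth}
For every level $Q$ and every integral or half-integral $k\ge1$,
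\begin{multline*}
\frac1X\sum_{n\ge1}\frac{S_f(n)\overline{S_g(n)}}{n^{k-1}}e^{-n/X}\\
=\Gamma(\tfrac32)CX^{\frac12}+\sum_jc_jX^{-\frac12+\theta_j}+X^{-\frac12}\big(c_*\log X+\Psi(\log X)+o(1)\big).
\end{multline*}
Here $c_j$ and $c_*$ are constants, $c_*=0$ unless $\frac14$ is a cuspidal eigenvalue, and $\Psi(v)$ is an absolutely convergent series in $1$ and the $e^{\pm it_jv}$ with $t_j>0$.

In level one the error in \eqref{eq:HKLW} is therefore $O(X^{-\frac12})$. In that case the constant term of $\Psi$ is
\begin{equation}\label{eq:constant}
\sqrt\pi\,(k-\tfrac12)\bigg(\frac{R(\frac32)}{8\pi^2}+\frac{(k+\frac12)R(\frac52)}{128\pi^4}\bigg),
\end{equation}
so the error is not $o(X^{-\frac12})$ when $f=g\neq0$.
\end{theorem}

Our main result removes the smoothing. Throughout, let
\[
\mu:=\frac8{3\pi}=0.8488\ldots,\qquad \beta:=2\mu-1=0.6976\ldots.
\]

\begin{theorem}\label{thm:sharp}
Let $f$ and $g$ have any level and any integral weight $k\ge1$. For every $\epsilon>0$,
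\[
B_{f,g}(X)\ll_{f,g,\epsilon}X^k(\log X)^{\frac23\beta+\epsilon},\qquad \tfrac23\beta=\tfrac{32}{9\pi}-\tfrac23=0.46510\ldots.
\]
\end{theorem}

The power of $X$ is optimal, and an unbounded factor is needed.

\begin{theorem}\label{thm:omega}
Let $f$ be a newform on $\Gamma_0(Q)$ of even weight $k\ge2$ without complex multiplication. Then
\[
B_{f,f}(X)=\Omega_\pm\big(X^k(\log\log\log X)^\beta\big).
\]
\end{theorem}

By partial summation, the sharp cutoff version of \eqref{eq:HKLW} is thus false, even with error $O(1)$.

\begin{remark}
Replacing $g$ by $\sum\overline{b(n)}e(nz)$ gives Theorems~\ref{thm:smooth} and~\ref{thm:sharp} for $S_f(n)S_g(n)$. Theorem~\ref{thm:sharp} also gives an asymptotic formula for $\sum_{X<n\le X+H}|S_f(n)|^2$ once $H\ge X^{\frac12}(\log X)^{0.466}$; compare~\cite{HKLWshort}. For a result related to Theorem~\ref{thm:smooth} in the circle problem, see~\cite{HKLWcircle}.
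\end{remark}

Section~\ref{sec:smooth} proves Theorem~\ref{thm:smooth}. It follows the spectral approach of~\cite{HKLW}, but shows that the cancellation computed there comes from a gamma function identity that does not involve the level.

Section~\ref{sec:decomposition} reduces Theorem~\ref{thm:sharp} to the twisted shifted convolution sums
\begin{equation}\label{eq:twisted}
\sum_n\frac{\lambda(n)\lambda'(n+h)}{n}\,e\big(T(\sqrt{n+h}-\sqrt n)\big),\qquad T\asymp\sqrt X,
\end{equation}
with small $h$. Taking absolute values and sieving, as in Holowinsky~\cite{Holowinsky}, would give the exponent $\beta$. To reach $\frac23\beta$, we find cancellation in \eqref{eq:twisted} for $\log n>(\log T)^{\frac23+\epsilon}$. This is done in Section~\ref{sec:cancellation}, by estimating high traces on a graph that joins $dn$ to $dn+dh$.

Dilating a correlation in this way is an idea used by Tao~\cite{Tao}. The trace method for such graphs is due to Helfgott and Radziwi\l\l~\cite{HR}, and composite $d$ were introduced by Pilatte~\cite{Pilatte}; see also~\cite{OpenAI}. Vertices with unusually many prime factors appear in Walsh~\cite{Walsh}, who credits earlier work for the device. Those arguments work by removing divisibility conditions. We keep them all, and the cancellation comes from the phase accumulated around a closed walk.

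Section~\ref{sec:sharp} completes the proof of Theorem~\ref{thm:sharp}. Section~\ref{sec:omega} proves Theorem~\ref{thm:omega} from the linear independence of square roots, which also underlies the $\Omega$-result of Hafner and Ivi\'c~\cite{HI} for $S_f$.

\subsection*{Questions for Further Study}

We do not determine the maximal order of $B_{f,f}$. Modelling the numbers $e(T\sqrt n)$, $n$ square-free, by independent random variables suggests the order $X^k(\log\log X)^\beta$ for the forms of Theorem~\ref{thm:omega}. This is only a heuristic. The factor $\frac23$ in our upper bound reflects the range of Vinogradov's estimate for exponential sums. The third logarithm in our lower bound comes from the use of Liouville's inequality for sums of square roots.

\section{Notation and Standard Estimates}

Implied constants may depend on $f$, $g$ and the fixed parameters $\epsilon,\eta,A$. The letter $c$ denotes a positive constant that may vary, and $p$ denotes a prime. We write $\tau(n)$ for the number of divisors of $n$ and $\omega(n)$ for the number of its distinct prime factors.

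Since $\sum_{n\le x}\tau(n)^4\ll x(\log 2x)^{15}$, any set $\mathcal S\subset[N,2N)$ of integers satisfies
\begin{equation}\label{eq:sparse}
\sum_{n\in\mathcal S}\frac{\tau(n)\tau(n+h)}n\ll\Big(\frac{|\mathcal S|}N\Big)^{\frac12}(\log 2N)^8\qquad(0\le h\le N).
\end{equation}
Square roots of distinct square-free integers are linearly independent over $\mathbb Q$. We also use Liouville's inequality: a nonzero algebraic integer of degree at most $d$, with all conjugates bounded by $B\ge1$, has absolute value at least $B^{-d}$.

\subsection{Fourier coefficients}

Hecke's bounds $\sum_{n\le x}|a(n)|^2\ll x^k$ and $\sum_{n\le x}|\lambda_f(n)|^2\ll x$ hold in every weight. Outside Section~\ref{sec:smooth} we assume that $k$ is an integer.

Call a sequence \emph{basic} if it has the form $\lambda(n)=\lambda_0(n/v)$, where $v\mid Q$ and $\lambda_0$ is the normalized coefficient sequence of a weight $k$ newform of level dividing $Q/v$, extended by zero to non-integers. Conjugates of basic sequences are basic, and $\lambda_f,\lambda_g$ are linear combinations of basic sequences. By~\cite{Deligne,DS}, basic sequences satisfy $|\lambda(n)|\le\tau(n)$.

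If $k\ge2$ and the newform is not dihedral, then $|\lambda_0(p)|$ has mean $\mu$ over the primes, by the Sato--Tate law~\cite[Theorem B]{BLGHT}. For a dihedral form, $\lambda_0(p)$ vanishes for half of the primes and has mean square $1$, so the mean is at most $2^{-1/2}$. For the remaining forms of weight one, \cite{DS} and Chebotarev's theorem give the means $\frac56$, $\frac{5+3\sqrt2}{12}$, $\frac{11+6\sqrt5}{30}$ for projective image $A_4$, $S_4$, $A_5$. These four numbers are less than $\mu$. So in all cases
\begin{equation}\label{eq:ST}
\sum_{x_1<p\le x_2}\frac{|\lambda_0(p)|}p\le(\mu+\epsilon)\sum_{x_1<p\le x_2}\frac1p+O(1).
\end{equation}

\subsection{Shifted convolution sums}

If $u,u'$ are multiplicative with $0\le u,u'\le\tau$, then Holowinsky~\cite[Theorem 2]{Holowinsky} gives, uniformly for $x\ge2$ and $1\le h\le x$,
\begin{equation}\label{eq:sieve}
\sum_{n\le x}u(n)u'(n+h)\ll\frac{\tau(h)\,x}{(\log x)^{2-\epsilon}}\exp\Big(\sum_{p\le x}\frac{u(p)+u'(p)}p\Big).
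\end{equation}

Let $\lambda,\lambda'$ be basic and $1\le h\le N$. Harcos~\cite[Theorem 1]{Harcos} shows that $\sum\lambda(n)\lambda'(n+h)w(n)\ll P^{11/10}N^{9/10+\epsilon}$ when $w$ is supported on $[N,2N]$ and $w^{(j)}\ll_j(P/N)^j$ with $P\ge1$. Taking $P=N^{1/25}$ and removing the weight gives, for every interval $I\subset[N,2N)$,
\begin{equation}\label{eq:harcos}
\sum_{n\in I}\lambda(n)\lambda'(n+h)\ll N^{\frac{24}{25}+\epsilon}.
\end{equation}

\subsection{Exponential sums}

\begin{lemma}\label{lem:vinogradov}
Let $M\ge2$ and $F\ge M^{1/100}$. Let $\Phi$ be real and smooth on an interval $I\subset[M,2M]$, with
\[
100^{-j}F\le\frac{x^j}{j!}|\Phi^{(j)}(x)|\le100^jF\qquad\Big(1\le j\le10\Big\lceil\frac{\log F}{\log M}\Big\rceil+1\Big).
\]
Then, uniformly in $\alpha\in\mathbb R$,
\[
\sum_{x\in I}e(\Phi(x)+\alpha x)\ll M\exp\Big(-c\frac{(\log M)^3}{(\log FM)^2}\Big).
\]
\end{lemma}

\begin{proof}
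We may assume that $|\alpha|\le1$ and that $(\log M)^3/(\log FM)^2$ is large. For $F\ge M^5$, the function $\Phi(x)+\alpha x$ satisfies the hypothesis with $200$ in place of $100$. The claim is then Vinogradov's estimate~\cite[Theorem 8.25]{IK}, in the form of~\cite[Lemma 4.1]{MRSTT}. For $F<M^5$, van der Corput's $j$th derivative test~\cite[Theorems 5.9, 5.11, 5.13]{Titchmarsh} saves a power of $M$. We take $j=2$ if $F\le M^{3/2}$, and otherwise $3\le j\le6$ with $M^{j-3/2}\le F\le M^{j-1/2}$.
\end{proof}

\subsection{Voronoi's formula}

We have the classical identity
\[
\int_0^xS_f(v)\,dv=\frac{\sqrt Q}{2\pi}\sum_{n\ge1}\frac{\lambda_f(n)}n\,x^{\frac{k+1}2}J_{k+1}\big(4\pi\sqrt{nx/Q}\big).
\]
Indeed, the series converges absolutely, and both sides have Laplace transform $f(iy)/(2\pi y)^2$ at $2\pi y$. Put $x=Qt^2/4$, $\vartheta=\frac{k\pi}2+\frac\pi4$, and
\begin{equation}\label{eq:Delta}
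\Delta_f(t):=\pi\sqrt2\,Q^{-\frac14}x^{\frac14-\frac k2}S_f(x).
\end{equation}
Differentiate the identity and use $J_k(z)=\sqrt{2/\pi z}\cos(z-\vartheta)+O(z^{-3/2})$. This gives
\begin{equation}\label{eq:voronoi}
\Delta_f(t)=\sum_{n\ge1}\frac{\lambda_f(n)}{n^{3/4}}\cos(2\pi t\sqrt n-\vartheta)+O(1/t),
\end{equation}
where the series converges as a distribution on $t>0$.

\section{The Smoothed Second Moment for Arbitrary Level}\label{sec:smooth}

For a smooth $\Gamma$-invariant function $u$, let $u_\infty(y)$ and $u_0(y)$ be the constant Fourier coefficients of $u(z)$ and $u(-1/Qz)$, where $z=x+iy$. Define
\[
\mathcal I(u;y):=\frac1\pi\int_{\mathbb R}u(z)\frac{y\,dx}{|z|^2},\qquad
\mathcal I_0(u;y):=\frac1\pi\int_{\mathbb R}u_0\Big(\frac y{Q|z|^2}\Big)\frac{y\,dx}{|z|^2}.
\]
Let $V=y^kf\overline g$. Since $f(z)=-2\pi iz\int_0^\infty S_f(v)e(vz)\,dv$, Plancherel's theorem gives
\begin{equation}\label{eq:laplace}
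\mathcal L(r):=\int_0^\infty S_f(v)\overline{S_g(v)}e^{-rv}\,dv=\frac{y^{-k-1}}{4\pi}\,\mathcal I(V;y),\qquad r=4\pi y.
\end{equation}
We evaluate $\mathcal I_0(V;y)$ directly and treat $\mathcal I-\mathcal I_0$ spectrally. Put
\[
G(s,t):=\frac{\Gamma\big(\frac{s+3/2+it}2\big)\Gamma\big(\frac{s+3/2-it}2\big)}{\sqrt\pi\,\Gamma(s+1)},\qquad
M_u(s):=\int_0^\infty\big(u(iy)-u_\infty(y)\big)y^s\frac{dy}y.
\]

\begin{lemma}\label{lem:eigen}
Let $u$ be an $L^2$-normalized Maass cusp form with parameter $t$, or an Eisenstein series $E_{\mathfrak a}(\cdot,\frac12+it)$ with real $t\ne0$. Then $M_u$ continues meromorphically to $\mathbb C$, with no poles in $\Re s<-\frac12$, and
\[
\mathcal I(u;y)-\mathcal I_0(u;y)=\sum_{s_0\in\{-\frac32\pm it\}}\Res_{s=s_0}G(s,t)M_u(s)y^{-s}+O\big((2+|t|)^{O(1)}y^2\big).
\]
\end{lemma}

\begin{proof}
The Poisson kernel multiplies the $h$th Fourier coefficient of $u$ by $e^{-2\pi|h|y}$. For $h\neq0$ this coefficient is a multiple of $\sqrt yK_{it}(2\pi|h|y)$. We have
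\begin{align*}
\int_0^\infty K_{it}(y)e^{-y}y^w\frac{dy}y&=\frac{\sqrt\pi\,\Gamma(w+it)\Gamma(w-it)}{2^w\,\Gamma(w+\frac12)},\\
\int_0^\infty K_{it}(y)y^w\frac{dy}y&=2^{w-2}\Gamma(\tfrac{w+it}2)\Gamma(\tfrac{w-it}2).
\end{align*}
By the duplication formula, the quotient at $w=s+\frac12$ is $G(s,t)$. Hence
\[
\mathcal I(u;y)=u_\infty(y)+\frac1{2\pi i}\int_{(2)}G(s,t)M_u(s)y^{-s}\,ds.
\]

The function $u(iy)-u_\infty(y)$ decays rapidly as $y\to\infty$, and $u(iy)-u_0(1/Qy)$ decays rapidly as $y\to0$. The same holds for their derivatives. The constants are polynomial in $t$, by the standard bounds for Fourier coefficients and $K$-Bessel functions. Therefore $M_u$ is meromorphic and decays rapidly in vertical strips away from its poles, again with constants polynomial in $t$. Its poles come from the monomials of $u_0(1/Qy)-u_\infty(y)$, a monomial $y^{-a}$ giving the polar part $1/(s-a)$. Stirling's formula bounds $G$ polynomially in $s$ and $t$ away from its poles. We may thus move the contour to $\Re s=-2$.

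The poles of $G$ give the stated residues. For an Eisenstein series we also cross the poles of $M_u$. Since
\[
G(-\tfrac12\pm it,t)=1,
\]
those coming from $-u_\infty$ cancel $u_\infty(y)$ exactly. For $a=\frac12\pm it$ we have
\[
G(a,t)=\frac{\Gamma(a+\frac12)}{\sqrt\pi\,\Gamma(a+1)}=\frac1\pi\int_{\mathbb R}\frac{dx}{(1+x^2)^{a+1}},
\]
so those coming from $u_0$ contribute exactly $\mathcal I_0(u;y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
The function $V$ and its derivatives decay rapidly at the cusps, so its spectral coefficients decay faster than any power of $t$. The residual spectrum consists of the constants, for which $\mathcal I=\mathcal I_0$. We apply Lemma~\ref{lem:eigen} termwise to the rest of the spectral expansion~\cite[Theorem 15.5]{IK}.

The cusp forms give an absolutely convergent series in the $y^{\frac32\pm it_j}$, with a term $y^{\frac32}\log y$ only if some $t_j=0$. For an Eisenstein series $u$, the residues are
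\[
\sum_\pm\frac{2\,\Gamma(\pm it)}{\sqrt\pi\,\Gamma(-\frac12\pm it)}M_u(-\tfrac32\pm it)\,y^{\frac32\mp it}.
\]
After multiplication by $\langle V,u\rangle$, this takes the form
\[
y^{\frac32}\Big(c_{\mathfrak a}\frac{\sin(t\log y)}t\mathbf 1_{|t|\le1}+\psi_+(t)y^{it}+\psi_-(t)y^{-it}\Big),\qquad\psi_\pm\in L^1(\mathbb R).
\]
Its integral over $t$ is $(-\pi c_{\mathfrak a}+o(1))y^{\frac32}$ as $y\to0$. In level one, $c_{\mathfrak a}=0$ because $E(z,\frac12)=0$.

Next, $V_0(v)=v^k\sum\lambda_f(n)\overline{\lambda_g(n)}n^{k-1}e^{-4\pi nv}$, and a change of variables gives
\[
\mathcal I_0(V;y)=\frac{\sqrt{Qy}}\pi\int_0^{1/Qy}\frac{V_0(v)\,dv}{\sqrt{v(1-Qyv)}}.
\]
Expanding $(1-Qyv)^{-1/2}$, we see that its contribution to $\mathcal L(r)$ is
\[
\Gamma(k+\tfrac12)C\,r^{-k-\frac12}+\frac{Q^{3/2}\Gamma(k+\frac32)R(\frac52)}{128\pi^4}\,r^{-k+\frac12}+O(r^{-k+\frac32}).
\]
We now have an expansion of $\mathcal L(r)$ as $r\to0$, with error $o(r^{\frac12-k})$. For later use we note the consequence
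\begin{equation}\label{eq:laplaceweak}
\mathcal L(r)=\Gamma(k+\tfrac12)C\,r^{-k-\frac12}+O(r^{-k}).
\end{equation}

Since $S_f$ and $S_g$ are step functions,
\[
\mathcal L^*(r):=\sum_{n\ge1}S_f(n)\overline{S_g(n)}e^{-rn}=\frac{r\mathcal L(r)}{1-e^{-r}}=\Big(1+\frac r2+O(r^2)\Big)\mathcal L(r).
\]
This settles $k=1$. For $k>1$ we have
\[
\sum_{n\ge1}\frac{S_f(n)\overline{S_g(n)}}{n^{k-1}}e^{-n/X}=\frac1{\Gamma(k-1)}\int_0^\infty v^{k-2}\mathcal L^*\Big(v+\frac1X\Big)\,dv.
\]
For $\Re w>0$, this transform sends $r^{1-k-w}$ to $\Gamma(w)X^w/\Gamma(w+k-1)$. Differentiating in $w$ handles the logarithmic term. After all terms with $\Re w\ge\frac12$ are subtracted from $\mathcal L^*$, the remainder is $o(r^{\frac12-k})$ at $0$ and $O(r^{\frac12-k}\log r)$ at infinity. Its transform is therefore $o(X^{\frac12})$. This gives the expansion, and the terms with $w=\frac12$ give \eqref{eq:constant}. Finally, $\Psi$ cannot tend to zero if its mean value is nonzero.
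\end{proof}

\section{Decomposition of the Sharp Second Moment}\label{sec:decomposition}

Let $T$ be large and $L=\log T$. Define
\[
\mathcal C(T):=\sup\bigg|\sum_{n\le x}\frac{\lambda(n)\lambda'(n+h)}{\sqrt{n(n+h)}}\,e\big(t(\sqrt{n+h}-\sqrt n)\big)\bigg|,
\]
where the supremum is over $x\ge1$, $T\le t\le2T$, $1\le h\le L^3$ and basic $\lambda,\lambda'$.

\begin{proposition}\label{prop:decomposition}
For $T\le T'\le2T$,
\[
\int_T^{T'}\Delta_f(t)\overline{\Delta_g(t)}\,dt=\tfrac12R(\tfrac32)(T'-T)+O\big((1+\mathcal C(T))\log L\big).
\]
\end{proposition}

\begin{proof}
Fix a smooth even $\psi\ge0$ supported on $[-1,1]$ with integral $1$. Let $\delta=T^{-4}$ and $\psi_\delta(t)=\delta^{-1}\psi(t/\delta)$. On $[T/2,3T]$, the supremum and the total variation of $\Delta_f$ are $O(T^{3/2})$. Hence $\int_T^{2T}|\Delta_f-\Delta_f*\psi_\delta|^2\ll\delta T^3$. By \eqref{eq:voronoi}, the function
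\[
\varphi_f(t):=\sum_{n\le T^9}\frac{\lambda_f(n)}{n^{3/4}}\widehat\psi(\delta\sqrt n)\cos(2\pi t\sqrt n-\vartheta)
\]
therefore satisfies $\int_T^{2T}|\Delta_f-\varphi_f|^2\ll1/T$. Montgomery and Vaughan~\cite{MV} proved that $\int_T^{2T}|\sum z_ne(t\sqrt n)|^2dt\ll\sum|z_n|^2(T+\sqrt n)$. This gives $\int_T^{2T}|\varphi_f|^2\ll T$ and, for later use,
\begin{equation}\label{eq:tail}
\int_T^{2T}\Big|\Delta_f(t)-\sum_{n\le K}\frac{\lambda_f(n)}{n^{3/4}}\cos(2\pi t\sqrt n-\vartheta)\Big|^2dt\ll\frac T{\sqrt K}\qquad(1\le K\le T).
\end{equation}
So we may replace $\Delta_f\overline{\Delta_g}$ by $\varphi_f\overline{\varphi_g}$ at a cost of $O(1)$.

The constant term of $\varphi_f\overline{\varphi_g}$ is $\frac12R(\frac32)+O(\delta)$. For $t\in[T,2T]$ and signs $\sigma,\sigma'$, put
\[
u_n=\frac{\lambda_f(n)}{\sqrt n}\widehat\psi(\delta\sqrt n)e(\sigma t\sqrt n),\qquad
v_n=\frac{\lambda_g(n)}{\sqrt n}\widehat\psi(\delta\sqrt n)e(\sigma't\sqrt n)
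\]
for $1\le n\le T^9$, and $u_n=v_n=0$ otherwise. The nonconstant terms have an antiderivative that is a bounded linear combination of the four forms $\sum u_m\overline{v_n}\mathcal K_\pm(m,n)$, where
\[
\mathcal K_\pm(m,n)=\frac{(mn)^{-1/4}}{\sqrt m\pm\sqrt n},\qquad\mathcal K_-(n,n)=0.
\]
The kernel is $\mathcal K_-$ exactly when $\sigma=\sigma'$. Let $\kappa(h)=1/h$ for $h\ne0$, and $\kappa(0)=0$. Then
\[
\mathcal K_-(m,n)=2\kappa(m-n)+\mathcal K_0(m,n),\qquad
\mathcal K_0(m,n):=\mathcal K_+(m,n)\frac{m^{1/4}-n^{1/4}}{m^{1/4}+n^{1/4}}.
\]
Let $\mathcal K$ be one of $\kappa(m-n)$, $\mathcal K_0$, $\mathcal K_+$. It is bounded on $\ell^2(\mathbb N)$, by Hilbert's inequality or by Schur's test with the weights $n^{-1/2}$.

Put $H=\lceil L\rceil$ and $u_n^*=H^{-1}\sum_{0\le i<H}u_{n-i}$, and define $v^*$ likewise. We have $\|u\|^2,\|v\|^2\ll L$. Expanding the squares and removing $\widehat\psi$ by partial summation gives $\|u^*\|^2,\|v^*\|^2\ll1+\mathcal C(T)$. Hence, with $\mathcal K^*(m,n)=H^{-2}\sum_{0\le i,j<H}\mathcal K(m+i,n+j)$,
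\[
\sum u_m\overline{v_n}\mathcal K^*(m,n)=\sum u_m^*\overline{v_n^*}\mathcal K(m,n)\ll1+\mathcal C(T).
\]

It remains to treat $\mathcal K-\mathcal K^*$. For $\mathcal K_0$ and $\mathcal K_+$ we have
\[
\mathcal K(m,n)-\mathcal K^*(m,n)\ll\mathcal K_+(m,n)\big(\min(1,H/m)+\min(1,H/n)\big).
\]
Since $\sum_n(|u_n|+|v_n|)\mathcal K_+(m,n)\ll m^{-1/2}$, the contribution is
\[
\ll\sum_m\frac{|\lambda_f(m)|+|\lambda_g(m)|}m\min\Big(1,\frac Hm\Big)\ll\log H.
\]
For the remaining kernel, $\kappa-\kappa^*$ is an odd function of $h=m-n$, so it vanishes at $h=0$. Its $\ell^1$ norm is $O(\log H)$ on $|h|\le H^2$, and it is $O(H/h^2)$ beyond that range. Its contribution is $O(\mathcal C(T)\log H+\|u\|\|v\|/H)$.
\end{proof}

\section{Cancellation within Twisted Shifted Convolution Sums}\label{sec:cancellation}

Fix $0<\eta<\frac1{100}$ and $A>0$. Let $T$ be large in terms of these, let $L=\log T$, and suppose that
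\begin{equation}\label{eq:ranges}
N\le T^{39/20},\qquad1\le h\le L^3,\qquad L^{5\eta}\le Z\le L^{-\frac23-2\eta}\log N.
\end{equation}
Let $\mathcal P$ be the set of primes with $Z<\log p\le ZL^\eta$; these all exceed $h$. Let $q(n)$ be the product of the distinct primes of $\mathcal P$ dividing $n$. Write $\phi(n)=T(\sqrt{n+h}-\sqrt n)$.

\begin{proposition}\label{prop:key}
Let $s_1,s_2$ be integers in $[\eta^3\log L,100\log L]$. Let $G_1,G_2$ satisfy $|G_i(n)|\le\tau(n)$, and $G_i(pn)=G_i(n)$ for $p\in\mathcal P$. Let $|w(q,q')|\le1$, with $w(q,q')=0$ unless $\omega(q)=s_1$ and $\omega(q')=s_2$. Then for every interval $I\subset[N,2N)$,
\[
S:=\sum_{n\in I}\frac{G_1(n)G_2(n+h)}n\,w\big(q(n),q(n+h)\big)e(\phi(n))\ll L^{5-A}.
\]
\end{proposition}

The proof uses the parameters
\begin{gather*}
W=\lfloor(\log L)^{3/2}\rfloor,\qquad J=\lfloor(\log L)^{3/4}\rfloor,\qquad\sigma=\sum_{p\in\mathcal P}\frac1p=\eta\log L+o(1),\\
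D=\exp(WZL^\eta),\qquad\ell=\lceil10\log D\rceil,\qquad Y=\exp(ZL^{2\eta}),\qquad K_i=\binom{W+s_i}{s_i}.
\end{gather*}
By \eqref{eq:ranges}, we have $\ell\le L$, and both $D^{2\ell}$ and $Y$ are $N^{o(1)}$. Also $K_i\ge(W/s_i)^{s_i}$, which exceeds any fixed power of $L$.

\subsection{The multipliers and the matrix}

Let $\mathcal D$ be the set of products $d$ of $W$ distinct primes of $\mathcal P$ with the following property: if $p\in\mathcal P$ and $p\nmid d$, then no three distinct divisors of $d$ are congruent modulo $p$. Every $d\in\mathcal D$ is at most $D$.

\begin{lemma}\label{lem:multipliers}
We have $E:=\sum_{d\in\mathcal D}1/d\ge\frac12\sigma^W/W!$.
\end{lemma}

\begin{proof}
Choose $p_1,\dots,p_W\in\mathcal P$ independently, each equal to $p$ with probability $1/(\sigma p)$. They are distinct with probability $1-O(W^2e^{-Z})$.

Fix distinct sets $A_1,A_2,A_3\subset\{1,\dots,W\}$, and let $e_1,e_2,e_3$ be the corresponding products. After relabelling, there is an index $j$ that lies in both or neither of $A_1,A_2$ and in exactly one of $A_1,A_3$. Condition on distinct values of the $p_i$ with $i\ne j$. Suppose that $e_1\equiv e_2\equiv e_3\pmod p$ for some $p\in\mathcal P$ different from all the $p_i$.

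The first congruence makes $p$ divide a nonzero integer of size at most $D$ that does not involve $p_j$. This leaves at most $L$ values of $p$. The second congruence then fixes $p_j$ modulo $p$, which has probability $O(Le^{-Z})$. The total probability of failure is $O(8^WL^2e^{-Z})=o(1)$.
\end{proof}

For $N\le M\le2ND$ we define a matrix $\mathbf A_M$. Its rows are the $m\in[M,2M)$ with $\omega(q(m))=W+s_1$. Its columns are the $m'\in[M,3M)$ with $\omega(q(m'))=W+s_2$. Join $m$ to $m'$ by an edge if
\[
m'=m+dh,\qquad d\in\mathcal D,\qquad d\mid m,\qquad m/d\in I.
\]
In that case $d=\gcd(q(m),q(m'))$, and we put
\[
\mathbf A_M(m,m')=w\Big(\frac{q(m)}d,\frac{q(m')}d\Big)e\Big(\frac{T(\sqrt{m'}-\sqrt m)}{\sqrt d}\Big).
\]
All other entries are zero. A row meets at most $K_1$ edges, and a column meets at most $K_2$.

If $d\in\mathcal D$ is coprime to $n(n+h)$, then $q(dn)=dq(n)$ and $q(dn+dh)=dq(n+h)$. For each $d$, coprimality fails for $O(NWe^{-Z})$ values of $n$. Substituting $m=dn$ and using \eqref{eq:sparse} for these values gives
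\begin{equation}\label{eq:lift}
ES=\sum_M\sum_{m,m'}\frac{G_1(m)}m\mathbf A_M(m,m')G_2(m')+O(Ee^{-Z/3}),
\end{equation}
where $M$ runs over $O(L)$ dyadic values. We show that $\mathbf A=\mathbf A_M$ satisfies
\begin{equation}\label{eq:trace}
\tr(\mathbf A\mathbf A^*)^\ell\ll M\big(K_1K_2L^{-2A}\big)^\ell.
\end{equation}
The right side is at least $M$.

The trace is a sum over closed walks $m_0,m_1,\dots,m_{2\ell}=m_0$, in which $m_i$ is a row for even $i$ and
\[
m_i=m_{i-1}+(-1)^{i-1}d_ih.
\]
Write $q_i=q(m_i)$, so that $d_i=\gcd(q_{i-1},q_i)$. Put
\[
\Xi:=\sum_{i=1}^{2\ell}(-1)^{i-1}\sqrt{d_i},
\]
and call the walk \emph{resonant} if $|\Xi|\le1/Y$. Each walk has weight at most $1$ in absolute value. So \eqref{eq:trace} follows from the next three lemmas.

\subsection{Non-resonant walks}

\begin{lemma}
The non-resonant walks contribute $O(M)$ to the trace.
\end{lemma}

\begin{proof}
Let $r=\lceil Z^2L^{3\eta}\rceil$. Since $q_i\le D^2$, there are at most $D^{4\ell}\le e^r$ sequences $(q_i)$. Fix one. It determines the $d_i$, the factors $w$, and the shifts $b_i=m_i-m_0$. We must show that
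\begin{equation}\label{eq:onetype}
\sum_{\substack{x\in I'\\q(x+b_i)=q_i\ \text{for all }i}}e(\Phi(x))\ll Me^{-r},
\end{equation}
where $I'\subset[M,2M)$ is an interval and
\begin{align*}
\Phi(x)&=T\sum_i\frac{\sqrt{x+b_i}-\sqrt{x+b_{i-1}}}{\sqrt{d_i}}\\
&=\frac{Th}2\sum_i(-1)^{i-1}\sqrt{d_i}\int_0^1\frac{dv}{\sqrt{x+(1-v)b_{i-1}+vb_i}}.
\end{align*}
For $1\le j\le L$,
\[
\frac{x^j}{j!}\Phi^{(j)}(x)=\binom{-1/2}j\frac{Th}{2\sqrt x}\Big(\Xi+O\Big(\frac{L\ell^2D^2h}M\Big)\Big),
\]
and the error is $o(1/Y)$. The size $F=Th|\Xi|M^{-1/2}$ satisfies $N^{\frac1{78}-o(1)}\le F\le T$. Lemma~\ref{lem:vinogradov} and \eqref{eq:ranges} give
\[
\sum_{x\in I'}e(\Phi(x)+\alpha x)\ll M\exp(-cZ^3L^{6\eta})
\]
for every $\alpha$. Detecting congruences by additive characters, we get the same bound for $\sum e(\Phi(x))$ over any arithmetic progression in $I'$.

At the primes dividing $q_0\cdots q_{2\ell}$, the conditions in \eqref{eq:onetype} place $x$ in one progression, unless they are inconsistent. At each other prime of $\mathcal P$ they exclude at most $2\ell$ classes. Let $\nu(x)$ count the latter primes at which $x$ is excluded. By Bonferroni's inequalities,
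\[
\Big|\mathbf 1_{\nu(x)=0}-\sum_{j<r}(-1)^j\binom{\nu(x)}j\Big|\le\binom{\nu(x)}r.
\]
The sum over $j$ is a signed sum of at most $\exp(3Z^3L^{4\eta})$ indicator functions of progressions, so it contributes $O(Me^{-r})$. By \eqref{eq:ranges}, a product of $r$ primes of $\mathcal P$ is at most $M$. Hence
\[
\sum_{M\le x<2M}\binom{\nu(x)}r\le2M\frac{(2\ell\sigma)^r}{r!}\ll Me^{-r}.
\]
This proves \eqref{eq:onetype}.
\end{proof}

\subsection{Resonant walks}

Call step $i$ \emph{stale} if at least one of the following holds.
\begin{itemize}
\item[(a)] Some prime factor of $q_i/d_i$ divides $q_0\cdots q_{i-1}$.
\item[(b)] We have $i\ge2$, and fewer than $J$ prime factors of $d_i$ fail to divide $d_{i-1}$.
\end{itemize}

\begin{lemma}
There are $O(M(K_1K_2L^{-2A})^\ell)$ walks with at least $\ell/4$ stale steps.
\end{lemma}

\begin{proof}
Given $m_0,\dots,m_{i-1}$, we count the $d_i$ that make step $i$ stale. Case (b) allows at most $W^{2J}\le L$ divisors $d_i$ of $q_{i-1}$.

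In case (a) there are at most $4\ell W$ choices for the prime $p$. It divides $m_{i-1}\pm d_ih$ but not $hq_{i-1}$, so it fixes $d_i$ modulo $p$. Since $m_{i-1}$ meets an edge, we can write $q_{i-1}=de$ with $d\in\mathcal D$ and $\omega(e)\le100\log L$. By the definition of $\mathcal D$, a class modulo $p$ contains at most $2\tau(e)\le2L^{70}$ divisors of $de$.

So a stale step has at most $L^{72}$ options. The number of walks is
\[
\ll M\,4^\ell(K_1K_2)^\ell\Big(\frac{L^{72}}{\min(K_1,K_2)}\Big)^{\ell/4}.
\]
This suffices, as $K_1$ and $K_2$ exceed any fixed power of $L$.
\end{proof}

\begin{lemma}
There are $O(M)$ resonant walks with fewer than $\ell/4$ stale steps.
\end{lemma}

\begin{proof}
We first show that $\Xi$ depends linearly on the square roots of many primes. Call $i$ \emph{new} if at least $J$ prime factors of $d_i$ divide none of $d_1,\dots,d_{i-1}$. The index $1$ is new. Suppose that $i\ge2$ and that neither step $i-1$ nor step $i$ is stale. Then at least $J$ prime factors of $d_i$ divide $q_{i-1}/d_{i-1}$, and these do not divide $q_0\cdots q_{i-2}$. As $d_j\mid q_{j-1}$, the index $i$ is new. So fewer than $\ell/2$ indices are not new.

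Distinct new indices have distinct $d_i$. Hence there are at least $\ell$ new indices whose $d_i$ occurs only once in $(d_1,\dots,d_{2\ell})$. They supply at least $\ell J$ distinct primes, each dividing some $d_i$ that occurs only once.

Since $\sum\omega(d_i)=2\ell W$, at least $\ell J/2$ of these primes divide $d_i$ for at most $4W/J$ indices $i$. Each such prime shares some $d_i$ with at most $4W^2/J$ primes, itself included. We can therefore greedily choose $u:=\lceil\ell/W^2\rceil$ of them, say $p_1,\dots,p_u$, no two dividing the same $d_i$. Then
\[
\Xi=\xi_0+\sum_{j=1}^u\xi_j\sqrt{p_j},\qquad\xi_j=\sum_{i:\,p_j\mid d_i}(-1)^{i-1}\sqrt{d_i/p_j}\quad(j\ge1),
\]
where $\xi_0,\dots,\xi_u$ involve only the unchosen primes. For $j\ge1$, the number $\xi_j$ is nonzero, because one of its square-free radicands occurs only once. It is an algebraic integer of degree at most $2^{4W/J}=L^{o(1)}$, with conjugates bounded by $D$. Liouville's inequality gives
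\begin{equation}\label{eq:xi}
Y^{-1/4}\le|\xi_j|\le Y\qquad(1\le j\le u).
\end{equation}

Now we count. The sequence $(d_i)$ fixes $m_0$ modulo $\lcm(d_i)\le M$, so it comes from at most $2M/\lcm(d_i)$ walks. List the prime factors of $\lcm(d_i)$ as $p_1,\dots,p_v$, with the chosen ones first. There are at most $(2\ell W)^{2\ell W+1}$ possibilities for $v$ and the sets $\{j:p_j\mid d_i\}$. The sum of $1/(p_{u+1}\cdots p_v)$ over all values of the unchosen primes is at most $\sigma^{2\ell W}$. Both quantities are $\exp(\ell L^{o(1)})$. So it suffices to show, under \eqref{eq:xi}, that
\begin{equation}\label{eq:anti}
\sum_{\substack{Z<\log n_j\le ZL^\eta\\|\xi_0+\sum\xi_j\sqrt{n_j}|\le1/Y}}\frac1{n_1\cdots n_u}\ll\exp(-\ell L^{\eta/2}),
\end{equation}
where the $n_j$ now run over integers.

Majorizing the condition by a Fej\'er kernel bounds the left side by a constant times
\[
\frac1Y\int_{-Y}^Y\prod_{j=1}^u\bigg|\sum_{Z<\log n\le ZL^\eta}\frac{e(y\xi_j\sqrt n)}n\bigg|\,dy.
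\]
The range $|y|\le Y^{1/2}$ contributes $O(Y^{-1/2}L^u)$. Elsewhere $Y^{1/4}\le|y\xi_j|\le Y^2$. There we apply Lemma~\ref{lem:vinogradov} on dyadic intervals, and find that each factor is
\[
\ll L\exp\big(-cZ^3/(\log Y)^2\big)\le L\exp(-cL^\eta).
\]
Both $\log Y$ and $uL^\eta$ are $\ell L^{\eta-o(1)}$, so \eqref{eq:anti} follows.
\end{proof}

\subsection{From the trace to the sum}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Split the rows of $\mathbf A$ into intervals of length $Dh$, and let $\mathbf B_j$ be the corresponding submatrices. Each column is nonzero in $O(1)$ of them. Choose a top unit eigenvector of each $\mathbf B_j\mathbf B_j^*$. These have disjoint supports, so Jensen's inequality gives
\[
\sum_j\|\mathbf B_j\|^{2\ell}\le\tr(\mathbf A\mathbf A^*)^\ell.
\]
By \eqref{eq:trace}, we have $\|\mathbf B_j\|\le3L^{-A}\sqrt{K_1K_2}$ for all but $O(MD^{-20})$ values of $j$.

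The exceptional blocks contain $O(MD^{-18})$ rows. Applying \eqref{eq:sparse} for each $d\le D$ shows that they contribute $O(D^{-8}L^8)$ to \eqref{eq:lift}. This is $O(EL^{-A})$, because $E\ge1/D$.

For the other blocks, we use $G_1(qn)=G_1(n)$ and Lemma~\ref{lem:multipliers} to get
\[
\sum_{\text{rows }m}|G_1(m)|^2\le\sum_{\omega(q)=W+s_1}\ \sum_{n\le3M/q}\tau(n)^2
\ll ML^3\frac{\sigma^{W+s_1}}{(W+s_1)!}\ll\frac{ML^3Ee^\sigma}{K_1},
\]
where $q$ runs over products of distinct primes of $\mathcal P$. The same bound holds for the columns, with $G_2$ and $K_2$. Since $e^\sigma\le L$, the Cauchy--Schwarz inequality shows that these blocks contribute $O(EL^{4-A})$. Summing over $M$ and dividing by $E$ completes the proof.
\end{proof}

\section{The Second Moment with Sharp Cutoff}\label{sec:sharp}

Proposition~\ref{prop:key} handles those $n$ for which $n$ and $n+h$ both have many prime factors in some common range. The sieve handles the rest.

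\begin{proposition}\label{prop:correlation}
Let $\lambda,\lambda'$ be basic, $1\le h\le L^3$ and $2h\le N\le T^{39/20}$. For every interval $I\subset[N,2N)$,
\[
\sum_{n\in I}\frac{\lambda(n)\lambda'(n+h)}ne(\phi(n))\ll L^\epsilon(\log N)^{2\mu-2}\Big(1+\frac{\log N}{L^{2/3}}\Big)^{-\mu}.
\]
\end{proposition}

\begin{proof}
Take $\eta$ small in terms of $\epsilon$, and put $U=L^{-2/3}\log N$. Let $v$ be the number of integers $j\ge0$ with $L^{(7+j)\eta}\le U$. Then $v\le1/\eta$ and $L^{v\eta}\gg(1+U)L^{-7\eta}$. For $0\le j<v$, the value $Z_j=L^{(5+j)\eta}$ satisfies \eqref{eq:ranges}, and the corresponding sets $\mathcal P_j$ are disjoint. Let $\omega_j(n)$ count the primes of $\mathcal P_j$ dividing $n$, and put $s_0=\eta^3\log L$. Split the sum into $O(1)$ parts according to the sets
\[
\mathcal A=\{j:\omega_j(n)<s_0\},\qquad\mathcal A'=\{j:\omega_j(n+h)<s_0\}.
\]

Suppose first that some $j<v$ lies in neither set, and take $\mathcal P=\mathcal P_j$. Let $n^\flat$ be the largest divisor of $n$ with no prime factor in $\mathcal P$. Unless $p^2\mid n$ for some $p\in\mathcal P$, we have $\lambda(n)=\lambda_0(q(n))\lambda(n^\flat)$. Both sides are always bounded by $\tau(n)$. Making this substitution for $\lambda(n)$ and $\lambda'(n+h)$ changes $O(Ne^{-Z_j})$ terms. Since $\sum_{n\le3N}2^{\omega(n)}\ll NL$, only $O(NL^{-68})$ terms have $\omega_j(n)$ or $\omega_j(n+h)$ greater than $100\log L$. By \eqref{eq:sparse}, both sets of terms are negligible.

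Fix $\omega_j(n)=s_1$ and $\omega_j(n+h)=s_2$. Let $G_1(n)$ and $G_2(n)$ be $\lambda(n^\flat)$ and $\lambda'(n^\flat)$, multiplied by the indicator functions of the respective conditions on the $\omega_i$ with $i\neq j$. Take $w(q,q')=2^{-s_1-s_2}\lambda_0(q)\lambda_0'(q')$ on the permitted pairs. As $2^{s_1+s_2}\le L^{139}$, Proposition~\ref{prop:key} with $A=150$ bounds this whole part by $O(L^{-5})$, which is acceptable.

Now suppose that every $j<v$ lies in $\mathcal A\cup\mathcal A'$. We take absolute values and use
\[
\mathbf 1_{\omega_j(n)<s_0}\le\eta^{\omega_j(n)-s_0}\le L^{\eta^2}\eta^{\omega_j(n)}.
\]
The sequence $|\lambda|$ is bounded by the multiplicative function that equals $\tau$ on powers of primes dividing $Q$ and $|\lambda_0|$ on other prime powers. By \eqref{eq:sieve} and \eqref{eq:ST}, this part is
\begin{align*}
&\ll\frac{L^{O(\eta)}}{(\log N)^2}\exp\Big(2\mu\log\log N-(1-\eta)\mu\big(|\mathcal A|+|\mathcal A'|\big)\eta\log L\Big)\\
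&\ll L^{O(\eta)}(\log N)^{2\mu-2}(1+U)^{-\mu}.
\end{align*}
The constant in $O(\eta)$ is absolute, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We bound $\mathcal C(T)$. The terms with $n<2h$ contribute $O(\log L)$, by the Cauchy--Schwarz inequality. Split the rest into dyadic ranges $[N,2N)$, and remove the factor $\sqrt{n/(n+h)}$ by partial summation.

If $N>t^{39/20}$, the phase has total variation $O(hN^{1/78})$, so \eqref{eq:harcos} bounds the range by $O(N^{-1/50})$. To the other ranges we apply Proposition~\ref{prop:correlation}, with $t$ in place of $T$. Since $\frac12<\mu<1$,
\[
\mathcal C(T)\ll\log L+L^\epsilon\sum_{j\ge1}j^{2\mu-2}\Big(1+\frac j{L^{2/3}}\Big)^{-\mu}\ll L^{\frac23\beta+\epsilon}.
\]

Now put
\[
\mathcal B(x):=\int_0^xS_f(v)\overline{S_g(v)}\,dv-\frac C{k+\frac12}x^{k+\frac12}.
\]
By \eqref{eq:Delta}, there is a constant $C_1>0$ such that, almost everywhere,
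\begin{equation}\label{eq:derivative}
\frac d{dt}\mathcal B(Qt^2/4)=C_1t^{2k}\Big(\Delta_f(t)\overline{\Delta_g(t)}-\tfrac12R(\tfrac32)\Big).
\end{equation}
Proposition~\ref{prop:decomposition} and integration by parts on dyadic intervals give $\mathcal B(x)\ll x^k(\log x)^{\frac23\beta+\epsilon}$. Finally, $B_{f,g}(X)=\mathcal B(\lfloor X\rfloor+1)+O(X^{k-\frac12})$.
\end{proof}

\section{Oscillation of the Error Term}\label{sec:omega}

In this section $f=g$ is as in Theorem~\ref{thm:omega}, so $\lambda_f$ is real and $|\lambda_f|$ is multiplicative. A $\flat$ on a sum or product restricts it to square-free integers. Put
\[
\alpha_n=\lambda_f(n)n^{-3/4},\qquad\Theta_n=2\pi t\sqrt n-\vartheta.
\]

\begin{lemma}\label{lem:lower}
For large $N$,
\[
\Sigma(N):=\sideset{}{^\flat}\sum_{m,n\le N}\frac{|\alpha_m\alpha_n|}{\sqrt m+\sqrt n}\gg(\log N)^\beta.
\]
\end{lemma}

\begin{proof}
Thorner~\cite{Thorner} proved the Sato--Tate law for $p\le x$ with discrepancy $O(\log\log x/\sqrt{\log x})$. Hence $\sum_{p\le x}|\lambda_f(p)|/p=\mu\log\log x+O(1)$.

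Give each square-free $n$ with no prime factor above $N^{1/10}$ the weight $|\lambda_f(n)|/n$. The total weight is $\gg(\log N)^\mu$, and the weighted mean of $\log n$ is at most $\frac15\log N+O(1)$. By Markov's inequality, $\sum^\flat_{n\le N}|\lambda_f(n)|/n\gg(\log N)^\mu$. Now keep only the pairs $m,n$ in a common dyadic interval, and apply the Cauchy--Schwarz inequality over the $O(\log N)$ intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
Up to $O(x^{k-\frac12})$, the value $\mathcal B(x)$ lies between $B_{f,f}(\lfloor x\rfloor-1)$ and $B_{f,f}(\lfloor x\rfloor)$. So it suffices to treat $\mathcal E(t):=\mathcal B(Qt^2/4)$.

Let $N$ be large, and put $\Lambda=\exp(3^N)$, $K=\Lambda^4$ and $T=\exp(7^N)$. For $\gamma=\pm\pi/4$, form the Riesz product
\[
\varrho(t)=\sideset{}{^\flat}\prod_{n\le N}\big(1+\operatorname{sgn}(\alpha_n)\cos(\Theta_n-\gamma)\big)\ge0.
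\]
It has mean value $1$. Let $\varrho_1$ be the antiderivative of $\varrho-1$ with mean value zero. By Liouville's inequality, the nonzero frequencies of $\varrho$ are at least $N^{-2^{N+1}}$ in size. So the absolute values of the coefficients of $\varrho_1$ sum to at most $\Lambda$.

Let $\varphi=\sum_{n\le K}\alpha_n\cos\Theta_n$, and let $-\mathcal M$ be the mean value of $\varphi^2\varrho_1$. Integration by parts shows that $\mathcal M$ is the mean value of
\[
\frac\varrho{4\pi}\bigg(\sum_{m,n\le K}\alpha_m\alpha_n\frac{\sin(\Theta_m+\Theta_n)}{\sqrt m+\sqrt n}+\sum_{\substack{m,n\le K\\m\ne n}}\alpha_m\alpha_n\frac{\sin(\Theta_m-\Theta_n)}{\sqrt m-\sqrt n}\bigg).
\]
By linear independence, only two kinds of pairs contribute. The first kind is $\{m,n\}=\{j^2d,(j+1)^2d\}$ with $d$ square-free; these give $O(\sum\alpha_n^2)=O(1)$. The second kind has $m\neq n$, both square-free and at most $N$. For such a pair, $\varrho\sin(\Theta_m+\Theta_n)$ has mean $\frac14\operatorname{sgn}(\alpha_m\alpha_n)\sin2\gamma$, and $\varrho\sin(\Theta_m-\Theta_n)$ has mean zero. Thus
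\begin{equation}\label{eq:mean}
\mathcal M=\pm\frac{\Sigma(N)}{16\pi}+O(1).
\end{equation}

By \eqref{eq:tail}, we have $\int_0^U|\Delta_f^2-\varphi^2|\,dt\ll UK^{-1/4}+K^2$ for all $U>0$. By Liouville's inequality, the nonzero frequencies of $\varphi^2\varrho_1$ are at least $K^{-2^{N+2}}$ in size. Since $K^{3+2^{N+2}}\le T$,
\begin{equation}\label{eq:meanU}
\int_0^U\big(\Delta_f^2-\tfrac12R(\tfrac32)\big)\varrho_1\,dt=-\mathcal MU+O(U+T).
\end{equation}

Let $w(v)=ve^{-v^2}$. Taking $r=4/(QT^2)$ in \eqref{eq:laplaceweak} gives
\[
\int_0^\infty\mathcal E(t)w(t/T)\,dt=\frac T2\Big(\mathcal L(r)-\Gamma(k+\tfrac12)C\,r^{-k-\frac12}\Big)\ll T^{2k+1}.
\]
Integrating by parts,
\[
\int_0^\infty\mathcal E\cdot(\varrho-1)\,w(t/T)\,dt=-\int_0^\infty\mathcal E'\varrho_1w(t/T)\,dt-\frac1T\int_0^\infty\mathcal E\varrho_1w'(t/T)\,dt.
\]
The last term is $O(\Lambda T^{2k}\log T)=O(T^{2k+1})$, by Section~\ref{sec:sharp}. We evaluate the other term by \eqref{eq:derivative}, \eqref{eq:meanU} and \eqref{eq:mean}. Altogether, for a constant $C_2>0$,
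\[
\int_0^\infty\mathcal E(t)\varrho(t)w(t/T)\,dt=T^{2k+1}\big(\pm C_2\Sigma(N)+O(1)\big).
\]

Suppose that, for one choice of sign, $\pm\mathcal E(t)\le\epsilon t^{2k}(\log\log\log t)^\beta$ for all large $t$. We have $\varrho\ge0$, $\int_0^U\varrho\le U+2\Lambda$ and $\log\log\log T\asymp\log N$. The last display then gives $\Sigma(N)\le C_3\epsilon(\log N)^\beta+O(1)$, with $C_3$ independent of $\epsilon$. For small $\epsilon$, this contradicts Lemma~\ref{lem:lower}.
\end{proof}

\end{document}
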